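\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\UL}{\widehat{U(\mathcal{L})}_K}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
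\newtheorem{construction}[theorem]{Construction}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}

\begin{document}

\title{Primitive ideals in affinoid enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $\g$ be the Lie algebra of a linear algebraic group over a $p$-adic field $K$, and let $\cL$ be any powerful lattice in $\g$. We prove that the affinoid enveloping algebra $\UL$ satisfies the Dixmier--Moeglin equivalence, and that its primitive ideals are determined, up to finitely many choices, by their intersections with $U(\g)$. When $\g$ is nilpotent, they are all maximal and are annihilators of Dixmier modules. We also show that the equivalence fails for a three-dimensional Lie algebra which is not algebraic. The main tool is a lower bound for dimension, obtained by applying identities from cyclic homology to representations modulo $p^n$.
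\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $p$ is any prime and $K$ is a finite extension of $\mathbb{Q}_p$. We write $\cO$ for its valuation ring, $\pi$ for a uniformiser, and $k=\cO/\pi\cO$.

\subsection{Background}

Let $\g$ be a finite dimensional Lie algebra over $K$, and let $\cL$ be an $\cO$-lattice in $\g$ which is \emph{powerful}, meaning that $[\cL,\cL]\subseteq\pi\cL$. Its \emph{affinoid enveloping algebra} is the Noetherian Banach algebra
\begin{equation}
\UL:=\Big(\varprojlim_n U(\cL)/\pi^nU(\cL)\Big)\otimes_{\cO}K.
\end{equation}
Since the work of Ardakov and Wadsley \cite{AW}, these algebras have been the main route from Lie theory to the rational Iwasawa algebra $KG$ of a compact $p$-adic Lie group $G$. One completes a simple $KG$-module to a module over a crossed product of some $\UL$ with a finite group, and one then needs to understand the primitive ideals of $\UL$. This strategy was proposed for semisimple groups in \cite{Verma}, and carried out for nilpotent groups by Jones in \cite{Jones}.

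For the uncompleted algebra $U(\g)$, the theory of primitive ideals rests on the following property, established by Dixmier, Moeglin and Irving--Small \cite{Dixmier,Moeglin,IS}. We write $\Fr(R)$ for the Goldie ring of quotients of a prime Noetherian ring $R$.

\begin{definition}
A prime ideal $P$ of a Noetherian $K$-algebra $R$ is:
\begin{itemize}
\item \emph{locally closed} if it is not the intersection of the primes strictly containing it;
\item \emph{rational} if the centre of $\Fr(R/P)$ is algebraic over $K$.
\end{itemize}
We say that $R$ satisfies the \emph{Dixmier--Moeglin equivalence} if its locally closed, primitive and rational prime ideals coincide.
\end{definition}

\noindent Two classes of affinoid enveloping algebras have been studied from this point of view.

For nilpotent $\g$, Jones \cite{affdix} proved a \emph{deformed} version of the equivalence. His general theorem says that if $P$ is primitive, then $P\cap\widehat{U(p^n\cL)}_K$ is the annihilator of a Dixmier module for $n$ large, depending on $P$. This is the input to \cite{Jones}, but it describes the intersection of $P$ with a subalgebra rather than $P$ itself.

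For split semisimple $\g$, and $\cL$ a multiple of a Chevalley lattice, Stanciu \cite{Stanciu} proved an affinoid version of Duflo's theorem, and showed that ideals with a central character are controlled by $U(\g)$. His argument uses localisation on the formal flag variety, and so depends on the shape of the lattice.

In this paper we treat every powerful lattice in every \emph{algebraic} Lie algebra, that is, in the Lie algebra of any linear algebraic group. This class includes all nilpotent, reductive and perfect Lie algebras, and all parabolic subalgebras of reductive ones.

\subsection{Formulation in terms of dimension}

From now on we put $U:=U(\g)$ and $A:=\UL$. If $P$ is a prime ideal of $A$ then $I:=P\cap U$ is a prime ideal of $U$, and we would like to recover $P$ from $I$.

For general primes this is impossible. If $\g$ is abelian then $A$ is a Tate algebra, and an analytic curve in a polydisc need not satisfy any polynomial equation. In terms of the canonical dimension recalled in section 2, we always have
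\begin{equation}\label{upper}
\dim A/P\leq\GK U/I,
\end{equation}
and transcendental relations make this inequality strict. The problem is to show that no such relations exist when $I$ is primitive.

\medskip

\noindent\textbf{Note:} Even then, $I$ need not generate $P$. Let $p>2$, and let $\cL$ have basis $y,x_1,x_2,x_3$, with non-zero brackets $[y,x_3]=px_2$ and $[y,x_2]=px_1$. The central elements $x_1-p$ and $x_2^2-2x_1x_3-1$ generate a maximal ideal $I$ of $U$. Their zero set in the unit polydisc is a union of two disjoint discs. The corresponding idempotents are central in $A/IA$, so at least two maximal ideals of $A$ lie over $I$.

\subsection{Main Results}

\begin{theo}\label{A}
Let $\cL$ be a powerful lattice in an algebraic Lie algebra $\g$. Then $\UL$ is a Jacobson ring, and the following are equivalent for a prime ideal $P$ of $\UL$:
\begin{enumerate}
\item[(i)] $P$ is locally closed;
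\item[(ii)] $P$ is primitive;
\item[(iii)] $P$ is rational;
\item[(iv)] $P\cap U(\g)$ is a primitive ideal of $U(\g)$.
\end{enumerate}
\end{theo}

\noindent The difficult implication is (iv)$\Rightarrow$(i). It follows from a control theorem, which reduces the primitive spectrum of $\UL$ to that of $U(\g)$ up to the finite ambiguity seen above.

\begin{theo}\label{B}
Let $\cL$ be a powerful lattice in an algebraic Lie algebra $\g$, and let $I$ be a primitive ideal of $U(\g)$. Then every prime ideal $P$ of $\UL$ with $P\cap U(\g)=I$ satisfies
\[
\dim\UL/P=\GK U(\g)/I,
\]
and is a minimal prime above $I\UL$. In particular, there are only finitely many such $P$. There is at least one, provided that $I\UL\neq\UL$.
\end{theo}

\noindent For example, if $\g$ is semisimple, it follows that only finitely many primitive ideals have a given central character, for all primes $p$ and all powerful lattices. For nilpotent $\g$ we obtain Jones's description without passing to a subalgebra.

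\begin{theo}\label{C}
Let $\cL$ be a powerful lattice in a nilpotent Lie algebra, and let $P$ be a primitive ideal of $\UL$. Then $P$ is maximal, and it is the annihilator of an affinoid Dixmier module $\widehat{D(\lambda)}_F$, for some finite extension $F/K$ and some $\lambda\in\Hom_{\cO}(\cL,\cO_F)$.
\end{theo}

\noindent The classical equivalence holds for every Lie algebra. The affinoid one does not.

\begin{theo}\label{D}
Let $\cL$ have basis $x,y,z$, where $[y,z]=p^2z$, $[y,x]=p^2(x+z)$ and $[x,z]=0$. Then the zero ideal of $\UL$ is rational, but it is not locally closed.
\end{theo}

\noindent The idea behind Theorem \ref{B} is as follows. If two square matrices satisfy $[X,Y]\equiv1$ modulo $p^a$, then taking traces shows that their size is divisible by $p^a$. More generally, a representation modulo $p^a$ of the $m$th Weyl algebra has rank divisible by $p^{am}$, up to a bounded factor. In section 3 we attach to any algebra $R$ an invariant $\nu(R)$ which forces divisibility of this kind.

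On the other hand, a prime quotient $B$ of $A$ of dimension $e$ gives rise to bimodules modulo $p^a$ whose rank is a constant times $p^{ae}$. Comparing exponents, we find that $e\geq2\nu(\Fr B)$. Here the shape of the lattice affects only the constants. In section 4 we prove the purely algebraic inequality $2\nu(\Fr(U/I))\geq\GK U/I$, and deduce Theorem \ref{B}. The remaining theorems are proved in section 5.

\medskip

\noindent\textbf{Note:} Several ingredients have earlier sources. Bounding dimensions by counting ranks over $p^a$th powers is in the spirit of Berthelot's proof of Bernstein's inequality \cite{Berthelot}. The description of cyclic homology by traces on extensions is Quillen's \cite{Quillen}, following Connes. The Hochschild theory of regular central quotients of $U(\g)$ was worked out by Soergel \cite{Soergel}, and the induction in section 4.3 is a form of the Mackey theory of Dixmier and Duflo \cite{Dixmier,Duflo}. We do not treat lattices which are not powerful.

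\section{Preliminaries}

\noindent\textbf{Notation:} $A^\circ$ is the $\pi$-adic completion of $U(\cL)$. Since $\cL$ is powerful, $\overline{A}:=A^\circ/\pi A^\circ$ is a commutative polynomial ring over $k$. We write $W_r$ for the $r$th Weyl algebra. In sections 2 and 3 the Lie algebra $\g$ is arbitrary.

\subsection{Dimension}

We use the following standard facts; see \cite{AW}. The rings $A^\circ$ and $A$ are Noetherian, $A$ is flat over its dense subalgebra $U$, and every submodule of a finitely generated $A$-module is closed.

A \emph{lattice} in a finitely generated $A$-module $M$ is a finitely generated $A^\circ$-submodule $M^\circ$ which spans $M$. We define $\dim M$ to be the dimension of the support of the $\overline{A}$-module $M^\circ/\pi M^\circ$. This is independent of the lattice. On modules of dimension at most $e$, the $e$-dimensional cycle of $M^\circ/\pi M^\circ$ is also independent of the lattice, and is additive in short exact sequences.

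\begin{lemma}\label{dim}
Let $P$ be a prime ideal of $A$, and let $B:=A/P$.
\begin{enumerate}
\item[(i)] If $b\in B$ is regular then $\dim B/Bb<\dim B$. Hence $\dim A/J<\dim B$ for every two-sided ideal $J\supsetneq P$.
\item[(ii)] The inequality \eqref{upper} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $Bb\cong B$, the first claim follows from additivity of cycles. Every non-zero ideal of a prime Noetherian ring contains a regular element, and this gives the second.

(ii) Let $B^\circ$ be the image of $A^\circ$ in $B$. The image in $B$ of the $n$th term of the PBW filtration of $U(\cL)$ is a free $\cO$-module, and its rank is the dimension of the $n$th term of the induced filtration on $U/I$. It surjects onto the space of elements of $B^\circ/\pi B^\circ$ of degree at most $n$.
\end{proof}

We will also need the affinoid form of Quillen's lemma.

\begin{theorem}[{\cite[Corollary 8.6]{AW}}]\label{quillen}
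Let $M\neq0$ be a finitely generated $A$-module, and let $\varphi\in\End_A(M)$. If every non-zero element of $K[\varphi]$ is invertible, then $\varphi$ is algebraic over $K$.
\end{theorem}

\noindent Surjective endomorphisms of Noetherian modules are bijective. So for \emph{any} $\varphi\in\End_A(M)$, it follows that there is an irreducible polynomial $f$ over $K$ with $f(\varphi)M\neq M$.

\subsection{Contraction of prime ideals}

If $J$ is a two-sided ideal of $U$, then $JA$ and $AJ$ both equal the closure of $J$ in $A$. In particular, they are two-sided ideals.

\begin{lemma}\label{contraction}
Let $P$ be a prime ideal of $A$. Put $I:=P\cap U$, $R:=U/I$ and $B:=A/P$.
\begin{enumerate}
\item[(i)] $I$ is prime.
\item[(ii)] Regular elements of $R$ are regular in $B$, so $\Fr R\subseteq\Fr B$.
\item[(iii)] The centre of $\Fr R$ is central in $\Fr B$. So if $P$ is rational, then so is $I$.
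\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $J_1J_2\subseteq I$ for ideals $J_1,J_2$ of $U$, then $(J_1A)(J_2A)\subseteq P$.

(ii) Let $N$ be the torsion submodule of the right $R$-module $B$. It is a left ideal, so it is closed, and since $R$ is dense it is two-sided. It is finitely generated on the left, so the Ore condition gives a regular $c\in R$ with $Nc=0$. As $B$ is prime, $N=0$. The same argument works on the other side.

(iii) Let $ab^{-1}$ be central in $\Fr R$, with $a,b\in R$. Then $aub=bua$ for all $u\in R$, and by continuity for all $u\in B$. Hence $ab^{-1}=b^{-1}a$ commutes with $B$.
\end{proof}

\subsection{Localisation at a generic point}

The following is a simple case of microlocalisation.

\begin{construction}\label{generic}
Let $B$ be a prime quotient of $A$ of dimension $e$. Let $B^\circ$ be the image of $A^\circ$, and put $\overline{B}:=B^\circ/\pi B^\circ$. Choose a minimal prime $\eta$ of $\overline{B}$ with $\dim\overline{B}/\eta=e$, and let $S\subseteq B^\circ$ be the preimage of $\overline{B}\setminus\eta$. Define
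\[
C^\circ:=\varprojlim_nS^{-1}(B^\circ/\pi^nB^\circ),\qquad C:=C^\circ\otimes_{\cO}K.
\]
\end{construction}

\noindent The localisations exist because every inner derivation of $B^\circ/\pi^nB^\circ$ is nilpotent. By exactness of localisation, $C^\circ$ is $\pi$-torsionfree and $\pi$-adically complete, and $C^\circ/\pi^nC^\circ=S^{-1}(B^\circ/\pi^nB^\circ)$. In particular $C^\circ/\pi C^\circ=\overline{B}_\eta$ is a commutative Artinian local ring, whose residue field is finitely generated of transcendence degree $e$ over $k$.

\begin{lemma}\label{invertible}
Every regular element of $B$ becomes a unit in $C$. So the map $B\to C$ extends to $\Fr B$.
\end{lemma}

\begin{proof}
Let $b\in B^\circ$ be regular, and put $N:=B^\circ/B^\circ b$. The $\pi$-torsion submodule $N'$ of $N$ is killed by some power $\pi^c$. The quotient $N/N'$ is a lattice in $B/Bb$, so by Lemma \ref{dim}(i) its reduction modulo $\pi$ vanishes at $\eta$.

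It follows that $\pi^c$ kills $S^{-1}(N/\pi^{c+1}N)$, that is, $\pi^c\in C^\circ b+\pi^{c+1}C^\circ$. Elements of $1+\pi C^\circ$ are units, so $b$ has a left inverse in $C$. By symmetry it has a right inverse.
\end{proof}

\section{The Trace of the Identity}

In this section we bound the dimension of a prime quotient of $A$ from below by an invariant of its ring of fractions.

\subsection{Trace depth}

In this subsection, $K$ can be any field of characteristic $0$. We use cyclic homology over $K$, for which our reference is \cite{Loday}. Given a unital algebra $R$ and $j\geq0$, let $\mathbf{1}_j\in HC_{2j}(R)$ be the image of the standard generator of $HC_{2j}(K)\cong K$, and put $\mathbf{1}_{-1}:=0$. The periodicity map sends $\mathbf{1}_j$ to $\mathbf{1}_{j-1}$.

\begin{definition}
The \emph{trace depth} of $R$ is $\nu(R):=\sup\{m\geq0:\mathbf{1}_{m-1}=0\}$.
\end{definition}

\noindent\textbf{Example:} Since $HC_0(R)=R/[R,R]$, we have $\nu(R)\geq1$ exactly when $1$ is a sum of commutators.

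\begin{lemma}\label{nu}
Let $R$ and $R'$ be unital algebras.
\begin{enumerate}
\item[(i)] If there is a unital homomorphism $R\to R'$, then $\nu(R')\geq\nu(R)$.
\item[(ii)] We have $\nu(R^{\mathrm{op}})=\nu(M_n(R))=\nu(R)$ and $\nu(R\times R')=\min\{\nu(R),\nu(R')\}$. Extension of the base field does not change $\nu$.
\item[(iii)] $\nu(R\otimes R')\geq\nu(R)+\nu(R')$.
\item[(iv)] $HC_i(W_r)=0$ for $i<2r$. In particular $\nu(W_r)\geq r$.
\item[(v)] If $R=T/J$ for a unital algebra $T$, and $\nu(R)\geq m\geq1$, then $1\in J^m+[T,T]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from the corresponding properties of cyclic homology. For matrices, note that the trace isomorphism sends $\mathbf{1}_j$ to $n\mathbf{1}_j$.

(iii) There is a natural exact sequence
\[
HC^-_{2m}(R)\to HP_{2m}(R)\to HC_{2m-2}(R).
\]
So $\nu(R)\geq m$ if and only if the image of a generator of $HP_{2m}(K)$ lifts to $HC^-_{2m}(R)$. Negative and periodic cyclic homology carry compatible natural external products \cite[\S5.1]{Loday}, and $HP_*(K)$ is a Laurent polynomial ring. The product of a lift for $R$ and a lift for $R'$ is therefore a lift for $R\otimes R'$.

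(iv) The Hochschild homology of $W_r$ is concentrated in degree $2r$ \cite{Wodzicki}. Now apply Connes' exact sequence.

(v) Quillen \cite{Quillen} constructs maps $HC_{2m-2}(T/J)\to T/(J^m+[T,T])$ which are natural in the pair $(T,J)$, and injective when $T$ is free. Naturality for $(K,0)\to(T,J)$ shows that $\mathbf{1}_{m-1}$ is sent to a non-zero scalar multiple of the class of $1$.
\end{proof}

\subsection{A divisibility argument}

We return to the $p$-adic field $K$, and keep the notation of Construction \ref{generic}.

\begin{lemma}\label{rank}
There are a discrete valuation ring $\mathcal{V}\supseteq\cO$ with uniformiser $\pi$, and integers $\rho\geq1$ and $c_0\geq0$, with the following property. For every $a>c_0$, the ring $C^\circ/p^{a-c_0}C^\circ$ has the structure of an algebra over $\mathcal{V}/p^{a-c_0}\mathcal{V}$, extending its $\cO$-algebra structure, for which it is free of rank $\rho p^{ae}$.
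\end{lemma}

\begin{proof}
Let $x\in C^\circ$, and let $L_x$, $R_x$ denote left and right multiplication by $x$. These operators commute, so
\[
\ad(x^p)=L_x^p-R_x^p\in(\ad x)^p+p(\ad x)\mathbb{Z}[L_x,R_x].
\]
Thus if $x$ is central modulo $\varpi\in\cO$, then $x^p$ is central modulo $(\varpi^p,p\varpi)$. Every $x$ is central modulo $\pi$. So there is a constant $c_0$ such that $x^{p^a}$ is central modulo $p^{a-c_0}$, for all $x$ and all $a>c_0$.

Choose $t_1,\dots,t_e\in C^\circ$ lifting a transcendence basis for the residue field of $\overline{B}_\eta$. Their images generate a rational function field $k(t_1,\dots,t_e)$ inside $\overline{B}_\eta$, over which $\overline{B}_\eta$ has finite dimension $\rho$. So $\overline{B}_\eta$ has dimension $\rho p^{ae}$ over $k(t_1^{p^a},\dots,t_e^{p^a})$.

Let $\mathcal{V}$ be the localisation of $\cO[u_1,\dots,u_e]$ at the prime $(\pi)$. Sending $u_i$ to $t_i^{p^a}$ defines a homomorphism from $\mathcal{V}$ to the centre of $C^\circ/p^{a-c_0}C^\circ$, since polynomials not divisible by $\pi$ are sent to units. Finally, $C^\circ$ is $\pi$-torsionfree, so any lift of a $\mathcal{V}/\pi\mathcal{V}$-basis for $\overline{B}_\eta$ is a basis over $\mathcal{V}/p^{a-c_0}\mathcal{V}$.
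\end{proof}

\begin{theorem}\label{analytic}
Let $B$ be a prime quotient of $A$. Then $\dim B\geq2\nu(\Fr B)$.
\end{theorem}

\begin{proof}
Let $m$ be an integer with $1\leq m\leq\nu(\Fr B)$. Lemma \ref{invertible} and Lemma \ref{nu}(i)--(iii) give
\[
\nu(C\otimes_KC^{\mathrm{op}})\geq2m.
\]
Write $E:=C^\circ\otimes_{\cO}(C^\circ)^{\mathrm{op}}$ as $T/J$, where $T$ is a free $\cO$-algebra. We apply Lemma \ref{nu}(v) to $T\otimes_{\cO}K$ and clear denominators. This gives an integer $c$ such that
\begin{equation}\label{identity}
p^c\in J^{2m}+[T,T].
\end{equation}

Fix $a>c_0$. The ring $E$ acts on $C^\circ/p^{a-c_0}C^\circ$ by left and right multiplication, and this action is $\mathcal{V}$-linear. Choose a basis as in Lemma \ref{rank}, and lift the matrix of each free generator of $T$ to a matrix over $\mathcal{V}$. We obtain a homomorphism
\[
T\to M_{\rho p^{ae}}(\mathcal{V})
\]
which sends every element of $J$ to a matrix divisible by $p^{a-c_0}$. Taking the trace of \eqref{identity} yields
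\[
p^c\rho p^{ae}\in p^{2m(a-c_0)}\mathcal{V}.
\]
Since $c$, $c_0$ and $\rho$ do not depend on $a$, letting $a\to\infty$ shows that $e\geq2m$.
\end{proof}

\section{Classical Primitive Quotients}

Most of this section is devoted to the following result, which involves no completions.

\begin{theorem}\label{classical}
Let $\g$ be an algebraic Lie algebra over a field $K$ of characteristic $0$, and let $R$ be a primitive quotient of $U(\g)$. Then $\GK R\leq2\nu(\Fr R)$.
\end{theorem}

\noindent The centre of $\Fr R$ is a finite extension of $K$. So $\Fr R\otimes_K\overline{K}$ is a finite product of rings $\Fr R_i$, where each $R_i$ is a primitive quotient of $U(\g\otimes_K\overline{K})$ with $\GK R_i=\GK R$. By Lemma \ref{nu}(ii), we may therefore assume in sections 4.1--4.3 that $K$ is \emph{algebraically closed}.

\subsection{Transfer along bimodules}

\begin{lemma}\label{transfer}
Let $R'$ be a Noetherian algebra and $D$ a simple Artinian algebra. Let $Y$ be a simple $(R',D)$-bimodule which has finite length over $D$. Then $I':=\Ann_{R'}Y$ is prime, and $\nu(D)\geq\nu(\Fr(R'/I'))$.
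\end{lemma}

\begin{proof}
The ideal $I'$ is prime because $Y$ is simple. The $R'/I'$-torsion submodule of $Y$ is a sub-bimodule. It is finitely generated over $D$, so it is killed by a single regular element of $R'/I'$. Hence it is not $Y$, and so it is zero.

Regular elements of $R'/I'$ therefore act injectively on $Y$, and hence bijectively. This gives a homomorphism $\Fr(R'/I')\to\End_D(Y)$. The rings $\End_D(Y)$ and $D$ are matrix rings over the same division algebra, so the result follows from Lemma \ref{nu}(i) and (ii).
\end{proof}

\subsection{Semisimple Lie algebras}

We use Keller's extension of cyclic homology to small dg categories \cite{Keller}. It agrees with $HC_*(R)$ on perfect complexes over $R$, it is unchanged by adjoining direct summands, and for a thick subcategory $\cC'\subseteq\cC$ there is a long exact sequence
\begin{equation}\label{les}
\cdots\to HC_i(\cC')\to HC_i(\cC)\to HC_i(\cC/\cC')\to\cdots.
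\end{equation}

\begin{proposition}\label{semisimple}
Let $\s$ be semisimple, and let $R$ be a prime quotient of $U(\s)$ with a central character. Then $\GK R\leq2\nu(\Fr R)$.
\end{proposition}

\begin{proof}
The associated variety $V\subseteq\s^*\cong\s$ of $R$ is a finite union of nilpotent orbits. So $\GK R=\dim V=2m$ for some integer $m$, and we may assume that $m\geq1$. Let $X$ be the flag variety, and for $x\in X$ let $\n_x$ be the nilradical of the corresponding Borel subalgebra. By \cite[Theorem 3.3.7]{CG},
\begin{equation}\label{half}
\dim(V\cap\n_x)\leq m\quad\text{for all }x\in X.
\end{equation}

Suppose first that the central character is regular, and let $U_\lambda$ be the corresponding central quotient of $U(\s)$. By \cite{BB}, there is a sheaf $\cD_\lambda$ of twisted differential operators on $X$ such that the global sections functor $\Gamma$ is an equivalence from coherent $\cD_\lambda$-modules to finitely generated $U_\lambda$-modules. Moreover, $U_\lambda$ has finite global dimension. So the bounded derived category $\cC$ of coherent $\cD_\lambda$-modules is the category of perfect complexes over $U_\lambda$.

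Let $X_j$ be the union of the Bruhat cells of dimension at most $j$, and let $\cC_j\subseteq\cC$ consist of the complexes whose cohomology is supported on $X_j$.

\medskip

\noindent\emph{Step 1: the functor $\Fr R\otimes^{L}_{U_\lambda}\Gamma(-)$ vanishes on $\cC_{m-1}$.}

Let $\mathcal{M}$ be a coherent module supported on $X_{m-1}$, equipped with a good filtration, and put $M:=\Gamma(\mathcal{M})$. Then $\gr M$ embeds in $\Gamma(\gr\mathcal{M})$. The moment map $T^*X\to\s^*$ is proper, so $\gr M$ is finitely generated and is supported on $\bigcup_{x\in X_{m-1}}\n_x$.

Compute $\Tor_i^{U_\lambda}(R,M)$ using a filtered free resolution of $M$. We see that it is a finitely generated $R$-module, with a good filtration whose associated graded module is a subquotient of $\Tor_i^{\gr U_\lambda}(\gr R,\gr M)$. So its associated variety lies in
\[
\bigcup_{x\in X_{m-1}}(V\cap\n_x).
\]
By \eqref{half}, this set has dimension at most $(m-1)+m<\GK R$. Hence $\Tor_i^{U_\lambda}(R,M)$ is a torsion $R$-module for every $i$, which proves the claim.

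\medskip

\noindent\emph{Step 2: the map $HC_{2m-2}(\cC_{m-1})\to HC_{2m-2}(\cC)$ is surjective.}

By the Thomason--Neeman localisation theorem \cite{Neeman}, the quotient $\cC_j/\cC_{j-1}$ is, up to direct summands, the category of coherent complexes on $X\setminus X_{j-1}$ supported on $X_j\setminus X_{j-1}$. This closed subvariety is a disjoint union of copies of $\mathbb{A}^j$, and every ring of twisted differential operators on $\mathbb{A}^j$ is isomorphic to $W_j$.

So by Kashiwara's equivalence, $HC_*(\cC_j/\cC_{j-1})$ is a direct sum of copies of $HC_*(W_j)$. For $j\geq m$ this vanishes in degree $2m-2$, by Lemma \ref{nu}(iv). The claim now follows from \eqref{les}.

\medskip

Together, these steps show that $HC_{2m-2}(U_\lambda)\to HC_{2m-2}(\Fr R)$ is the zero map. Its image contains $\mathbf{1}_{m-1}$, so $\nu(\Fr R)\geq m$.

\medskip

\noindent\emph{Step 3: singular central characters.}

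The ring $R$ is primitive, so by Duflo's theorem it has a simple highest weight module $L$. If $E$ is a finite dimensional simple module, then $E\otimes L$ contains the tensor product of the two highest weight vectors. Choose $E$ so that this vector has a regular central character $\chi$.

The $(U(\s),R)$-bimodule $E\otimes R$ is finitely generated on both sides, and the left action of the centre of $U(\s)$ on it factors through a finite dimensional quotient. Let $N$ be its direct summand with generalised central character $\chi$. Then $N\otimes_RL\neq0$, so $N$ is a non-zero projective right $R$-module.

Let $Y$ be a simple quotient of the bimodule $N\otimes_R\Fr R$, and put $R':=U(\s)/\Ann Y$. This is a prime ring with central character $\chi$. The image of $N$ in $Y$ is an $(R',R)$-bimodule which is finitely generated on both sides and faithful over $R$. Hence $\GK R\leq\GK R'$ by \cite[Lemma 5.3]{KL}. The regular case and Lemma \ref{transfer} now give
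\[
\GK R\leq\GK R'\leq2\nu(\Fr R')\leq2\nu(\Fr R).\qedhere
\]
\end{proof}

\subsection{Reduction along abelian ideals}

\begin{proposition}\label{mackey}
Let $\g$ be algebraic, and let $R=U(\g)/I$ be primitive. Suppose that some abelian ideal $\fa$ of $\g$ does not map into $K\subseteq R$. Then there are an algebraic subalgebra $\h\subset\g$ of codimension $r\geq1$, and a primitive quotient $R_1$ of $U(\h)$, such that
\[
\GK R\leq2r+\GK R_1\quad\text{and}\quad\nu(\Fr R)\geq r+\nu(\Fr R_1).
\]
\end{proposition}

\begin{proof}
Let $G$ be a connected linear algebraic group with Lie algebra $\g$. The ideal $I\cap S(\fa)$ is prime \cite[3.3.4]{Dixmier}, and it defines a $G$-stable subvariety $Z\subseteq\fa^*$ of dimension $r\geq1$. Let $F:=K(Z)$.

The non-zero elements of $K[Z]$ are locally $\ad$-nilpotent on $R$. So they form an Ore set, and they are regular because $R$ is prime and Noetherian. The localisation $R_F\subseteq\Fr R$ is the quotient of the smash product $F\#U(\g)$ by an ideal $J$.

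The field $F^G$ is central in $\Fr R$, so it equals $K$. By Rosenlicht's theorem, $Z$ contains a dense orbit $G/H$. Let $\h$ be the Lie algebra of $H$, and choose a finite Galois extension $F'/F$, with group $\Sigma$, which trivialises the generic fibre of the $H$-torsor $G\to G/H$.

\medskip

\noindent\emph{Step 1: the structure of $R':=F'\otimes_FR_F$.}

The action of $\g$ extends uniquely to $F'$. Each term of the PBW filtration of $F'\#U(\g)$ is a module over $F'\otimes_KF'$, killed by a power of the diagonal ideal. Since $F'/F$ is \'etale, $F'\otimes_KF$ surjects onto the quotient of $F'\otimes_KF'$ by any such power. Hence $F'J$ is stable under right multiplication by $F'$. It is therefore a two-sided ideal, and $R'=(F'\#U(\g))/F'J$ is a Noetherian algebra. It is free of finite rank as a right $R_F$-module.

Now $F'\#U(\g)$ is the enveloping algebra of the Lie algebroid $F'\otimes\g$, which is the Atiyah algebroid of our torsor over $F'$. A trivialisation identifies this algebroid with $\Der_K(F')\ltimes(F'\otimes\h)$. Thus
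\[
F'\#U(\g)\cong\cD(F')\otimes_KU(\h),
\]
where $\cD(F')$ is the ring of $K$-linear differential operators on $F'$. The ring $\cD(F')$ is simple with centre $K$, it contains $W_r$, and it has Gelfand--Kirillov dimension $2r$. In particular, $I'\mapsto\cD(F')\otimes I'$ is a bijection from ideals of $U(\h)$ to ideals of $F'\#U(\g)$, and it respects primeness.

\medskip

\noindent\emph{Step 2: the minimal primes of $R'$.}

By Galois descent, the $\Sigma$-stable ideals of $R'$ correspond to the ideals of $R_F$, compatibly with products. Since $R_F$ is prime, the minimal primes of $R'$ form a single $\Sigma$-orbit with zero intersection. Every other prime of $R'$ meets $R_F$ in a non-zero prime.

As $I$ is locally closed, some non-zero element of $R_F$ lies in all non-zero primes of $R_F$. This element lies in every non-minimal prime of $R'$. Being fixed by $\Sigma$, it lies in no minimal one. So the minimal primes of $R'$ are locally closed.

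It follows that the quotient of $R'$ by a minimal prime has the form $\cD(F')\otimes R_1$, where $R_1$ is a primitive quotient of $U(\h)$. These quotients of $R'$ are isomorphic to one another, and $R$ embeds in their product. Therefore $\GK R\leq2r+\GK R_1$.

\medskip

\noindent\emph{Step 3: trace depth.}

The $(R',\Fr R)$-bimodule $R'\otimes_{R_F}\Fr R$ is faithful on the left and has finite length on the right. So the left annihilator of one of its composition factors is the minimal prime chosen above. By Lemma \ref{transfer} and Lemma \ref{nu},
\[
\nu(\Fr R)\geq\nu\big(\Fr(\cD(F')\otimes R_1)\big)\geq\nu(W_r\otimes\Fr R_1)\geq r+\nu(\Fr R_1).\qedhere
\]
\end{proof}

\noindent\emph{Proof of Theorem \ref{classical}.} Write $R=U(\g)/I$, and use induction on $\dim\g$. By a theorem of Got\^o \cite{Goto}, $\g$ is algebraic if and only if $\ad\g$ is an algebraic subalgebra of $\mathfrak{gl}(\g)$. This property passes to quotients, so we may assume that $\g\cap I=0$.

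By Proposition \ref{mackey} and induction, we may also assume that every abelian ideal of $\g$ maps into $K$. Such an ideal is then central, of dimension at most $1$. So by \cite[4.6.2]{Dixmier}, the nilradical $\n$ of $\g$ is either zero or a Heisenberg algebra of dimension $2r+1$, with $r\geq0$. If $\n=0$ then $\g$ is semisimple, and Proposition \ref{semisimple} applies.

Otherwise, the centre of $\n$ is spanned by an element $z$, central in $\g$, with $z-1\in I$. Since $\g$ is algebraic, we have $\g=\s\ltimes\n$, where $\s$ is reductive and acts semisimply on $\n$. Choose an $\s$-stable complement $E$ to $Kz$ in $\n$. The action of $\s$ on $E$ gives a homomorphism
\[
\theta:\s\to\mathfrak{sp}(E)\subseteq U(\n)/(z-1)=W_r,
\]
and the elements $x-\theta(x)$, for $x\in\s$, commute with $W_r$. Hence $U(\g)/(z-1)\cong W_r\otimes U(\s)$, and so $R\cong W_r\otimes R_1$ for a prime quotient $R_1$ of $U(\s)$.

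The centre of $R_1$ is $K$, so $R_1$ is a quotient of $U([\s,\s])$ with a central character. Proposition \ref{semisimple} and Lemma \ref{nu} now give
\[
\GK R\leq2r+\GK R_1\leq2\nu(W_r\otimes\Fr R_1)\leq2\nu(\Fr R),
\]
as required.\qed

\subsection{The control theorem}

We return to the $p$-adic field $K$.

\medskip

\noindent\emph{Proof of Theorem \ref{B}.} Let $P$ be a prime ideal of $A$ with $P\cap U=I$. By Lemma \ref{contraction}(ii), $\Fr(U/I)$ embeds in $\Fr(A/P)$. So Theorem \ref{classical}, Theorem \ref{analytic} and Lemma \ref{dim}(ii) give
\[
\GK U/I\leq2\nu(\Fr(U/I))\leq2\nu(\Fr(A/P))\leq\dim A/P\leq\GK U/I,
\]
and equality holds throughout.

If $P'$ is a prime with $IA\subseteq P'\subseteq P$, then $P'\cap U=I$, and hence $\dim A/P'=\dim A/P$. So $P'=P$ by Lemma \ref{dim}(i). Thus $P$ is one of the finitely many minimal primes above $IA$.

Finally, suppose that $IA\neq A$, and that no prime of $A$ contracts to $I$. Then each minimal prime of $A/IA$ contains the image of a regular element of $U/I$. So some product of regular elements of $U/I$ vanishes in $A/IA$. But $A$ is flat over $U$, so such elements act injectively on $A/IA=A\otimes_UU/I$. This is a contradiction.\qed

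\section{Primitive Ideals}

\subsection{The Dixmier--Moeglin equivalence}

\begin{proposition}\label{jacobson}
For any $\g$ and any powerful lattice $\cL$, the ring $A$ is Jacobson.
\end{proposition}

\begin{proof}
Let $B$ be a prime quotient of $A$, and suppose that its Jacobson radical is non-zero. Then the radical contains a regular element $b$. By Lemma \ref{invertible}, we can choose $n$ such that $w:=\pi^nb^{-1}$ lies in $C^\circ$.

Let $t$ be a central variable. Then $A\langle t\rangle$ is the affinoid enveloping algebra of $\cL\oplus\cO t$, and we consider the $A\langle t\rangle$-module
\[
M:=B\langle t\rangle/B\langle t\rangle(\pi^n-tb).
\]
The map $B\langle t\rangle\to C$, $\sum b_it^i\mapsto\sum b_iw^i$, factors through $M$, so $M\neq0$. By Theorem \ref{quillen}, there is an irreducible polynomial $f$ with $M/f(t)M\neq0$.

Let $F$ be the finite extension $K\langle t\rangle/(f)$ of $K$, and let $\alpha\in F$ be the image of $t$. Then $\pi^n-\alpha b$ is not a unit in $B\otimes_KF$. This is impossible, because $b$ lies in the Jacobson radical of $B\otimes_KF$.
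\end{proof}

\noindent\emph{Proof of Theorem \ref{A}.} The ring $A$ is Jacobson by Proposition \ref{jacobson}, and this gives (i)$\Rightarrow$(ii).

If $P$ is the annihilator of a simple module $M$, then the centre of $\Fr(A/P)$ embeds in $\End_A(M)$, as in \cite[4.1.6]{Dixmier}. So Theorem \ref{quillen} gives (ii)$\Rightarrow$(iii).

The implication (iii)$\Rightarrow$(iv) follows from Lemma \ref{contraction}(iii) and the Dixmier--Moeglin equivalence for $U$.

Finally, suppose that $I:=P\cap U$ is primitive. Then $I$ is locally closed, so there is an element $u\in U\setminus I$ lying in every prime of $U$ which strictly contains $I$. Let $P'\supsetneq P$ be a prime of $A$. It is not minimal above $IA$, so by Theorem \ref{B} the prime $P'\cap U$ strictly contains $I$. Thus $u\in P'$. Since $u\notin P$, we conclude that $P$ is locally closed.\qed

\subsection{Dixmier annihilators}

Let $\g$ be nilpotent, with unipotent group $G$. Given a finite extension $F/K$, put $A_F:=A\otimes_KF$ and $\cL_F:=\cL\otimes_{\cO}\cO_F$. For $\lambda\in\Hom_{\cO}(\cL,\cO_F)$, and a polarisation $\fb$ of $\g\otimes_KF$ at $\lambda$, the \emph{affinoid Dixmier module} of \cite{affdix} is
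\[
\widehat{D(\lambda)}_F:=A_F\Big/\sum_{x\in\fb}A_F\,(x-\lambda(x)).
\]

\begin{lemma}\label{dixprime}
The annihilator of $M:=\widehat{D(\lambda)}_F$ in $A_F$ is prime.
\end{lemma}

\begin{proof}
We may assume that $F=K$. By the PBW theorem, $M$ has a lattice whose reduction is a polynomial quotient of $\overline{A}$. So every non-zero submodule of $M$ has dimension $\dim M$, and every proper quotient has smaller dimension.

If $J$ is a two-sided ideal of $A$, then the reduction of the lattice $J\cap A^\circ$ is an ideal of the commutative ring $\overline{A}$. Hence $\dim(J\otimes_AN)\leq\dim N$ for every finitely generated module $N$.

Now suppose that $JJ'M=0$ and $J'M\neq0$, for two-sided ideals $J,J'$. Then $JM$ is a quotient of $J\otimes_A(M/J'M)$. So $\dim JM<\dim M$, and therefore $JM=0$.
\end{proof}

We recall the classical orbit method; see \cite[\S4.7 and Chapter 6]{Dixmier}. Every primitive ideal of $U$ is maximal. After a finite extension of $K$, the primes above it have the form $I(\mu)=\Ann(U\otimes_{U(\fb)}K_\mu)$, where $\mu\in\g^*$ and $\fb$ is a polarisation at $\mu$.

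Put $H:=\exp\fb$. Then $\mu+\fb^\perp=H\mu$, and $U/I(\mu)$ is the ring of differential operators on the affine space $G/H$. The left ideal generated by the functions vanishing at $gH$ is also generated by the elements $x-(g\mu)(x)$, for $x\in g\fb$.

\medskip

\noindent\emph{Proof of Theorem \ref{C}.} By Theorem \ref{A}, the ideal $I:=P\cap U$ is primitive, and hence maximal. So every prime containing $IA$ contracts to $I$. By Theorem \ref{B}, all of these primes are maximal. In particular, $P$ is maximal.

We may replace $K$ by a finite extension, and $P$ by a prime lying over it. So assume that $I=I(\mu)$.

The coordinate functions on $G/H$ act on $B:=A/P$ by right multiplication, as commuting endomorphisms of this left $A$-module. Apply Theorem \ref{quillen} to each of them in turn, extending scalars at each stage. We find a finite extension $F/K$ and a point $gH\in(G/H)(F)$, with maximal ideal $\mathfrak{m}$, such that
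\[
N:=B_F/B_F\mathfrak{m}\neq0.
\]
Replacing $(\mu,\fb)$ by $(g\mu,g\fb)$, we see that $N$ is generated by a vector on which $\fb$ acts through $\mu$.

Elements of $\cL_F$ preserve a lattice in $N$, so $\mu(\fb\cap\cL_F)\subseteq\cO_F$. As $\fb\cap\cL_F$ is a direct summand of $\cL_F$, there is a linear form $\lambda:\cL_F\to\cO_F$ which agrees with $\mu$ on $\fb$. Then $\lambda\in\mu+\fb^\perp=\exp(\fb)\mu$, so $\fb$ is a polarisation at $\lambda$, and $N$ is a quotient of $\widehat{D(\lambda)}_F$.

The annihilator $P'$ of $\widehat{D(\lambda)}_F$ in $A_F$ contains the maximal ideal $I(\mu)\otimes_KF$ of $U\otimes_KF$, and it is prime by Lemma \ref{dixprime}. So it is maximal, by the first paragraph, and hence $P'=\Ann N$. Thus $P\subseteq P'\cap A$, and equality holds because $P$ is maximal.\qed

\subsection{A non-algebraic Lie algebra}

\noindent\emph{Proof of Theorem \ref{D}.} Put $q:=p^2$. The ring $A$ is a domain. Its elements are the series $\sum_na_n(x,z)y^n$, where $a_n\to0$ in the Tate algebra $K\langle x,z\rangle$.

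\medskip

\noindent\emph{Step 1: the zero ideal is not locally closed.}

Let $c,c'\in\cO$ with $c\neq0$. We make $A$ act on $K\langle s\rangle$ by
\[
y\mapsto\frac{d}{ds},\qquad z\mapsto c\exp(qs),\qquad x\mapsto(c'+cqs)\exp(qs).
\]
A closed submodule is stable under multiplication by $\exp(\pm qs)$, and hence by $s$. So it is an ideal stable under $d/ds$, and is therefore $0$ or $K\langle s\rangle$. It follows that the annihilator $P_{c,c'}$ of this module is prime.

Suppose that $\sum a_ny^n\in P_{c,c'}$. Applying it to each $s^n$ and evaluating at $s=0$, we find that $a_n(c',c)=0$ for all $n$. So the ideals $P_{c,c'}$ have zero intersection, and it remains to show that each is non-zero.

The supremum norm of $\log u$ on the disc $|u-1|\leq\varrho$ is a continuous, piecewise monomial function of $\varrho$, and tends to infinity as $\varrho\to1$. So there are a finite extension $F/K$ and $\beta\in F$, with $|q|<|\beta|<1$, such that $c\log(1+\beta w)$ has norm $1$ in $F\langle w\rangle$.

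Put $u:=1+\beta w$. The element $u(c'+c\log u)$ has norm $1$ and non-constant reduction. Hence sending $x$ to this element makes $F\langle w\rangle$ a finite $K\langle x\rangle$-algebra. So there is a monic polynomial $f\in K\langle x\rangle[z]$ with
\[
f\big(u(c'+c\log u),\,cu\big)=0.
\]
Substituting $u=\exp(qs)$ shows that $0\neq f\in P_{c,c'}$.

\medskip

\noindent\emph{Step 2: the zero ideal is rational.}

Filter $A$ by order of vanishing in $(x,z)$, and write $\sigma(a)$ for the leading term of $a\neq0$. The associated graded ring is $K[x,z]\otimes K\langle y\rangle$, with relations
\[
f(y)z=zf(y+q),\qquad f(y)x=xf(y+q)+qzf'(y+q).
\]
Put $v:=xz^{-1}$, so that $[f(y),v]=qf'(y)$. The differential operator ring $\Fr(K\langle y\rangle)[v]$ is simple with centre $K$, so its division ring of fractions $D$ also has centre $K$. The ring $\gr A$ is a graded subring of a skew Laurent ring $D[z^{\pm1}]$.

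Let $ab^{-1}$ be a non-zero central element of $\Fr A$, with $a,b\in A$. Then $aub=bua$ for all $u\in A$. Taking leading terms, we see that $\sigma(a)\sigma(b)^{-1}$ commutes with $\gr A$.

Write this element as $gz^n$, with $g\in D$. Since it commutes with $y$, we have $[g,y]=nqg$. But $[g,y]$ has lower degree in $v$ than $g$, so $n=0$. Then $g$ is central in $D$, and so $\sigma(a)=\alpha\sigma(b)$ for some $\alpha\in K$.

If $a-\alpha b$ were non-zero, the same argument applied to $ab^{-1}-\alpha$ would show that it has the same order as $b$. This is false, because the leading terms cancel. Hence $ab^{-1}=\alpha\in K$.\qed

\begin{thebibliography}{99}

\bibitem{AW} K. Ardakov and S. Wadsley, On irreducible representations of compact $p$-adic analytic groups, \emph{Ann. of Math.} 178 (2013), 453--557.

\bibitem{Verma} K. Ardakov and S. Wadsley, Verma modules for Iwasawa algebras are faithful, \emph{M\"unster J. Math.} 7 (2014), 5--26.

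\bibitem{BB} A. Beilinson and J. Bernstein, Localisation de $\g$-modules, \emph{C. R. Acad. Sci. Paris} 292 (1981), 15--18.

\bibitem{Berthelot} P. Berthelot, Introduction \`a la th\'eorie arithm\'etique des $\cD$-modules, \emph{Ast\'erisque} 279 (2002), 1--80.

\bibitem{CG} N. Chriss and V. Ginzburg, \emph{Representation Theory and Complex Geometry}, Birkh\"auser, 1997.

\bibitem{Dixmier} J. Dixmier, \emph{Enveloping Algebras}, American Mathematical Society, 1996.

\bibitem{Duflo} M. Duflo, Th\'eorie de Mackey pour les groupes de Lie alg\'ebriques, \emph{Acta Math.} 149 (1982), 153--213.

\bibitem{Goto} M. Got\^o, On algebraic Lie algebras, \emph{J. Math. Soc. Japan} 1 (1948), 29--45.

\bibitem{IS} R. Irving and L. Small, On the characterization of primitive ideals in enveloping algebras, \emph{Math. Z.} 173 (1980), 217--221.

\bibitem{affdix} A. Jones, Affinoid Dixmier modules and the deformed Dixmier--Moeglin equivalence, \emph{Algebr. Represent. Theory} 26 (2023).

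\bibitem{Jones} A. Jones, Primitive ideals in rational, nilpotent Iwasawa algebras, arXiv:2102.04165.

\bibitem{Keller} B. Keller, On the cyclic homology of exact categories, \emph{J. Pure Appl. Algebra} 136 (1999), 1--56.

\bibitem{KL} G. Krause and T. Lenagan, \emph{Growth of Algebras and Gelfand--Kirillov Dimension}, American Mathematical Society, 2000.

\bibitem{Loday} J.-L. Loday, \emph{Cyclic Homology}, second edition, Springer, 1998.

\bibitem{Moeglin} C. Moeglin, Id\'eaux primitifs des alg\`ebres enveloppantes, \emph{J. Math. Pures Appl.} 59 (1980), 265--336.

\bibitem{Neeman} A. Neeman, The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel, \emph{Ann. Sci. \'Ecole Norm. Sup.} 25 (1992), 547--566.

\bibitem{Quillen} D. Quillen, Cyclic homology and algebra extensions, \emph{$K$-Theory} 3 (1989), 205--246.

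\bibitem{Soergel} W. Soergel, The Hochschild cohomology ring of regular maximal primitive quotients of enveloping algebras of semisimple Lie algebras, \emph{Ann. Sci. \'Ecole Norm. Sup.} 29 (1996), 535--538.

\bibitem{Stanciu} I. Stanciu, Primitive ideals in the affinoid enveloping algebras of semisimple Lie algebras, arXiv:2103.16906.

\bibitem{Wodzicki} M. Wodzicki, Cyclic homology of differential operators, \emph{Duke Math. J.} 54 (1987), 641--647.

\end{thebibliography}

\end{document}
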